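\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\0}{\mathbf{0}}

\begin{document}

\title[Escape strategies and slow edges]
{Escape strategies and slow edges in first passage percolation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give the edges of $\Z^d$ i.i.d.\ passage times with a useful distribution $F$.
Andjel and Vares proved that a fugitive who knows these times has a chance of
evading a pursuer forever only if $F$ has bounded support. They also proved
that in the unbounded case, with exponentially high probability, geodesics
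contain linearly many edges slower than any given threshold. We give a short
proof of both theorems. It charges a small toll on slow edges and derives a
recursion for the law of the resulting delay by planting one fixed
configuration in a ball.
\end{abstract}

\maketitle

\section{Introduction}

A fugitive $\sigma$ and a pursuer $\lambda$ start from two vertices of $\Z^d$.
Either of them can move along an edge $e$ after waiting at one of its endpoints
for a time $\tau(e)$. The times are i.i.d.\ with distribution $F$, and $\sigma$
knows all of them in advance. Is there a route on which $\sigma$ is never
caught, however $\lambda$ plays? Andjel and Vares \cite{AV} answered this for
useful distributions (Definition \ref{useful}). If the support of $F$ is
bounded, such a route exists from suitable starting points. If it is unbounded,
almost surely there is none. The reason is that $\sigma$ would have to move
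almost optimally while avoiding every slow edge, whereas almost optimal paths
cannot avoid slow edges. They showed moreover that, outside an event of
exponentially small probability, the number of slow edges on a geodesic is at
least proportional to the distance between its ends.

A linear bound on the \emph{expected} number of such edges goes back to van den
Berg and Kesten \cite{BK}, and was made quantitative by Damron, Hanson,
Janjigian, Lam and Shen \cite{DHJLS}. Jacquet \cite{J1,J2} extended the
exponential bound from single edges to general local patterns. The proofs of
the exponential bound in \cite{AV,J1,J2} alter the passage times near a selected
path, and must keep control of that path afterwards. In \cite{AV} this involves
shortcuts fitted to the path by a case analysis, a shield which keeps the path
optimal among those without slow edges, and a conditioning on the path. A second
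renormalization then leads from one slow edge to linearly many.

The proof given here needs none of these steps. We charge a small toll on each
slow edge and study a single number, the amount $\Delta$ by which the tolls delay
the passage from $\0$ to $x$. The modification is always the same: a fast
$\ell_1$-ball with a slow outer layer. It attracts the optimal path, which must
then pay a toll, and it increases $\Delta$ by at most a constant $h$. What the new
path does elsewhere is irrelevant, because it can never pay more than $\Delta$ in
tolls. Double counting gives
$P(\Delta\le s)\le \frac12P(\Delta\le s+h)$, up to an exponentially small error,
for all $s$ below a multiple of $\|x\|$. Both theorems follow by iteration.

Several ingredients are borrowed. Resampling a box and summing over its position
is the method of \cite{BK}, and Lemma \ref{peierls} is a version of the Peierls
argument used there. Fast detours bordered by slow edges occur in
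\cite{AV,DHJLS}. Paths are penalized in \cite{AV,J2}, with an infinite penalty.
Counting the edges of a geodesic by perturbing their times is a familiar device,
see \cite{Ba,KRS}, and the double counting is in the spirit of Kesten's pattern
theorem \cite{K}. The contribution of this note is the recursion for $\Delta$,
which removes the need to follow the path through the modification.

Section \ref{sec2} contains the definitions, the two theorems and the elementary
bounded case. In Section \ref{sec3} we prove Proposition \ref{basic} and deduce
the remaining assertions from it.

\section{Preliminaries and results}\label{sec2}

\noindent{\bf Notation and definitions.}
We work on the nearest neighbor graph $\Z^d$, $d\ge2$, with origin $\0$ and
$\ell_1$-norm $\|\cdot\|$. The passage times $\tau(e)$ are i.i.d.\ with values in
$[0,\infty)$ and distribution function $F$, and $r$ is the smallest point of the
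support of $F$. No moment condition is imposed. Paths are self-avoiding, while
walks may repeat vertices. We put $t(\pi)=\sum_{e\in\pi}\tau(e)$, and $t(x,y)$ is
the infimum of $t(\pi)$ over the paths from $x$ to $y$. Since loops can be erased,
walks give the same infimum. A path attaining it is a \emph{geodesic}. An infinite
path is a \emph{semi-infinite geodesic} if all its initial segments are geodesics.

\begin{defin}[\cite{BK}]\label{useful}
Let $p_c$ and $\vec p_c$ be the critical probabilities of ordinary and of oriented
bond percolation on $\Z^d$. We call $F$ \emph{useful} if either $r=0$ and
$F(r)<p_c$, or $r>0$ and $F(r)<\vec p_c$.
\end{defin}

We quote one result, which is also an input of \cite{AV}. By
\cite[Lemma 5.5]{BK}, for useful $F$ there are $\delta,D>0$ such that
$P(t(\0,y)\le(r+\delta)\|y\|)\le e^{-D\|y\|}$ for all $y$. (Finite means are
assumed in \cite{BK}. For general $F$, apply the lemma to the smaller times
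$\min\{\tau(e),r+1\}$, whose distribution is again useful.) We need only the
following consequence of a union bound: for each fixed $c>0$,
\begin{equation}\label{cross}
P\Big(\min_{\|y\|=K}t(\0,y)\le rK+c\Big)
\quad\text{decays exponentially as }K\to\infty .
\end{equation}
A direct proof of \eqref{cross} is included in Remark \ref{direct}. The minimum
in \eqref{cross} is nondecreasing in $K$, so it tends to infinity almost surely.
Thus, almost surely, only finitely many paths from a given vertex have passage
time below a given bound. In particular geodesics exist, and by K\"onig's lemma a
semi-infinite geodesic starts at every vertex.

Let $x_\sigma$ and $x_\lambda$ be the starting points of the two players. A
\emph{strategy} for $\sigma$ is a walk $y_0=x_\sigma,y_1,\dots$ with arrival times
$s_0=0$ and $s_{k+1}\ge s_k+\tau(\langle y_k,y_{k+1}\rangle)$, where
$s_k\to\infty$. The fugitive stays at $y_k$ until time $s_{k+1}$, and the pursuer
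can be there from time $t(x_\lambda,y_k)$ on. So the strategy is \emph{perfect} if
\begin{equation}\label{perfect}
s_{k+1}<t(x_\lambda,y_k)\qquad\text{for all }k\ge0 .
\end{equation}

The next two statements are Theorems 2.2 and 2.3 of \cite{AV}.

\begin{thm}\label{escape}
Let $F$ be useful.

\noindent{\rm(i)} If the support of $F$ is unbounded, then for all
$x_\lambda,x_\sigma$, almost surely $\sigma$ has no perfect strategy.

\noindent{\rm(ii)} Suppose that the support of $F$ lies in $[0,M]$, and let
$\Gamma$ be a semi-infinite geodesic from $x_\lambda$. If
$M+t(x_\sigma,x)<t(x_\lambda,x)$ for some $x\in\Gamma$, then $\sigma$ has a perfect
strategy. For each $x_\lambda$, almost surely infinitely many $x_\sigma$ satisfy
this condition.
\end{thm}

\noindent{\bf Proof of part (ii).} The argument is that of \cite{AV}. Let $\sigma$
follow a geodesic to $x$ and then continue along $\Gamma$, with no extra waiting.
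On the first leg $s_k=t(x_\sigma,x)-t(y_k,x)$ and
$t(x_\lambda,y_k)\ge t(x_\lambda,x)-t(y_k,x)$. On the second leg
$s_k=t(x_\sigma,x)+t(x,y_k)$ and $t(x_\lambda,y_k)=t(x_\lambda,x)+t(x,y_k)$. In both
cases $t(x_\lambda,y_k)>M+s_k\ge s_{k+1}$. Erasing loops only makes arrivals
earlier, so the route can be taken self-avoiding. Finally,
$t(x_\lambda,x)\to\infty$ along $\Gamma$. Hence $s_k\to\infty$, and all but
finitely many $x_\sigma\in\Gamma$ satisfy the condition with $x=x_\sigma$. \qed

\begin{thm}\label{slow}
Let $F$ be useful with unbounded support, and let $M>0$. There are
$\alpha,\eps>0$ such that, whenever $\|x\|=n\ge1$,
\[
P\Big(\text{some geodesic $\pi$ from $\0$ to $x$ has }
\sum_{e\in\pi}\mathbf 1_{\{\tau(e)>M\}}\le\alpha n\Big)\le e^{-\eps n}.
\]
\end{thm}

\section{Basic proposition. Proofs.}\label{sec3}

Fix a Borel set $A\subset[0,\infty)$ with $P(\tau(e)\in A)>0$. An edge is
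\emph{marked} if $\tau(e)\in A$, and $N(\pi)$ is the number of marked edges of
$\pi$.

\begin{prop}\label{basic}
If $F$ is useful, there are $\alpha,\eps>0$ such that, whenever $\|x\|=n\ge1$,
\begin{equation}\label{main}
P\big(\text{some path $\pi$ from $\0$ to $x$ has }
t(\pi)+N(\pi)\le t(\0,x)+\alpha n\big)\le e^{-\eps n}.
\end{equation}
\end{prop}

Let $\bar t_M(x,y)$ be the least passage time of a path from $x$ to $y$ all of
whose edges have $\tau(e)\le M$, and $+\infty$ if there is no such path. The choice
$A=(M,\infty)$ gives the following corollary, which contains Proposition 3.1 of
\cite{AV}.

\begin{coro}\label{gap}
If $F$ is useful and $F(M)<1$, there are $\alpha,\eps>0$ such that
$P(\bar t_M(\0,x)\le t(\0,x)+\alpha\|x\|)\le e^{-\eps\|x\|}$ for all $x\ne\0$.
\end{coro}

\noindent{\bf Good vertices.}
Fix $a>0$ with $P(\tau(e)\in A\cap[0,a])>0$. For an integer $K\ge1$ let
\[
B(z)=\{y:\|y-z\|\le K\},\qquad S(z)=\{y:\|y-z\|=K\},
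\]
and let $E(z)$ be the set of edges with both endpoints in $B(z)$. An edge of $E(z)$
is \emph{outer} if it has an endpoint in $S(z)$. Every point of $S(z)$ is joined to
$z$ by a path of $K$ edges of $E(z)$, exactly one of which is outer. We call such a
path a \emph{radius}. Given $L\ge1$, we say that $z$ is \emph{good} if
\begin{itemize}
\item[(G1)] every path from $z$ to $S(z)$ has passage time greater than $rK+a+2$;
\item[(G2)] $\tau(e)\le L$ for all $e\in E(z)$.
\end{itemize}
Otherwise $z$ is \emph{bad}. A path can be stopped when it first reaches $S(z)$, so
these conditions involve only the edges of $E(z)$. By \eqref{cross} we can fix
first $K$, and then $L$, so large that
\begin{equation}\label{q}
q:=P(z\text{ is bad})\le \tfrac1{16}(4K+3)^{-2d}.
\end{equation}
Let $\|x\|=n$ be large enough that $m:=\lfloor n/(2K+1)\rfloor-1\ge1$, and let $V$
be the set of those $z$ for which $B(z)$ contains neither $\0$ nor $x$.

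\begin{lemma}\label{peierls}
Let $G$ be the event that every path from $\0$ to $x$ visits at least $m/2$ good
vertices of $V$. Then $P(G^c)\le2^{-m}$.
\end{lemma}

\noindent{\bf Proof.} Given a path from $\0$ to $x$, put $z_0=\0$, and let
$z_{i+1}$ be the vertex that follows its last visit to $\{y:\|y-z_i\|\le2K\}$. Then
$\|z_{i+1}-z_i\|=2K+1$. For $i\le m$ we thus have $\|x-z_i\|\ge n-m(2K+1)>2K$, so
that $z_0,\dots,z_m$ are well defined. By construction they are at distance greater
than $2K$ from each other. Hence $z_1,\dots,z_m$ lie in $V$ and their balls are
disjoint. There are at most $(4K+3)^{dm}$ such sequences. For each of them, by
independence, the probability that at least half of its terms are bad is at most
$2^mq^{m/2}$. So $P(G^c)\le(4K+3)^{dm}2^mq^{m/2}\le2^{-m}$ by \eqref{q}. \qed

\medskip
\noindent{\bf Tolls.}
We charge $1/K$ for each marked edge. The \emph{cost} of a path $\pi$ is
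$t(\pi)+N(\pi)/K$. Let $\gamma$ be a path of least cost from $\0$ to $x$, ties being
broken by a fixed enumeration of the paths. Write
\[
C=t(\gamma)+N(\gamma)/K,\qquad T=t(\0,x),\qquad \Delta=C-T .
\]
Since $t(\gamma)\ge T$, we have
\begin{equation}\label{count}
N(\gamma)\le K\Delta .
\end{equation}

\begin{lemma}\label{plant}
Let $h=2KL$. There is $\eta>0$, not depending on $x$, such that for all $z\in V$
and $s\ge0$,
\[
\eta\,P(\Delta\le s,\ z\in\gamma,\ z\text{ is good})\le
P(\Delta\le s+h,\ \gamma\text{ uses a marked edge of }E(z)).
\]
\end{lemma}

\noindent{\bf Proof.} Obtain $\tau'$ from $\tau$ by replacing the times in $E(z)$
with independent copies, and use primes for quantities computed from $\tau'$. Let
$R$ be the event that $\tau'(e)\in A\cap[0,a]$ for the outer edges of $E(z)$ and
$\tau'(e)\le r+1/K$ for its other edges. This event is independent of $\tau$, and
its probability $\eta>0$ depends on neither $z$ nor $x$. Since $\tau'$ has the same
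law as $\tau$, it suffices to prove the following: if $R$ occurs, $z\in\gamma$ and
$z$ is good for $\tau$, then $\gamma'$ uses an edge of $E(z)$ that is marked for
$\tau'$, and $\Delta'\le\Delta+h$.

If a path from $\0$ to $x$ meets $B(z)$, its first and last vertices in $B(z)$ lie
in $S(z)$. To \emph{reroute} the path is to replace the stretch between these two
vertices by two radii. The rest of the path has no edge in $E(z)$.

On $R$, the new cost of a radius is at most
\[
a+(K-1)(r+1/K)+K\cdot(1/K)\le rK+a+2 .
\]
The stretch removed in rerouting $\gamma$ goes from $S(z)$ to $z$ and back to
$S(z)$, so by (G1) its old cost exceeds $2(rK+a+2)$. Therefore $C'<C$. A path with
no edge in $E(z)$ keeps its old cost, which is at least $C$, so $\gamma'$ uses an
edge of $E(z)$. As $\gamma'$ starts outside $B(z)$, the first such edge is outer,
and hence marked for $\tau'$.

Next let $\pi$ be a geodesic from $\0$ to $x$ for $\tau'$, and reroute it if it
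meets $B(z)$. By (G2) the resulting walk has old passage time at most $T'+2KL$.
Thus $T\le T'+h$, and $\Delta'=C'-T'\le C-T+h=\Delta+h$. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{basic}.}
Sum the inequality of Lemma \ref{plant} over $z\in V$. On $G$ the path $\gamma$
visits at least $m/2$ good vertices of $V$. On the other side, an edge belongs to
$E(z)$ for at most $b:=|B(\0)|$ values of $z$, so by \eqref{count} at most
$bK\Delta$ of the sets $E(z)$ contain a marked edge of $\gamma$. With Lemma
\ref{peierls} this gives
\begin{equation}\label{recursion}
\frac{\eta m}{2}\big(P(\Delta\le s)-2^{-m}\big)\le bK(s+h)\,P(\Delta\le s+h).
\end{equation}
Put $p_j=P(\Delta\le jh)$ and $J=\lfloor \eta m/(4bKh)\rfloor$. For $0\le j<J$,
\eqref{recursion} with $s=jh$ yields
\[
p_j\le2^{-m}+\tfrac12\,p_{j+1}.
\]
Starting from $p_J\le1$, we obtain $p_j\le2^{1-m}+2^{j-J}$ for $0\le j\le J$. Take
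$j=\lfloor J/2\rfloor$. Since $m$ and $J$ grow linearly in $n$, there are
$\alpha,\eps>0$ and $n_0$ such that
\[
P(\Delta\le\alpha n)\le e^{-\eps n}\qquad\text{whenever }\|x\|=n\ge n_0 .
\]
Every path $\pi$ from $\0$ to $x$ satisfies $t(\pi)+N(\pi)\ge C=T+\Delta$, so
\eqref{main} holds for $n\ge n_0$.

To cover $n<n_0$, decrease $\alpha$ so that $\alpha n_0<1$. For these $n$, a path
as in \eqref{main} has $N(\pi)=0$, which is impossible if all edges at $\0$ are
marked. The probability in \eqref{main} is then at most
$1-P(\tau(e)\in A)^{2d}<1$, and it remains to decrease $\eps$. \qed

\medskip
\noindent{\bf Proof of part (i) of Theorem \ref{escape}.}
We argue as in \cite{AV}. Fix a positive integer $M$. Suppose that
$t(x_\lambda,x_\sigma)\le M$ and that $\sigma$ has a perfect strategy. By
\eqref{perfect}, for every $k$,
\[
s_k+\tau(\langle y_k,y_{k+1}\rangle)<t(x_\lambda,y_k)
\le M+t(x_\sigma,y_k)\le M+s_k .
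\]
So the walk uses only edges with $\tau(e)\le M$, and
$\bar t_M(x_\sigma,y_k)\le s_k\le M+t(x_\sigma,y_k)$. It is unbounded, because
$t(x_\lambda,y_k)>s_k\to\infty$. Hence for every $n$ there is a $y$ with
$\|y-x_\sigma\|=n$ and $\bar t_M(x_\sigma,y)\le M+t(x_\sigma,y)$. For
$n\ge M/\alpha$, Corollary \ref{gap} bounds the probability of this by
$(2n+1)^de^{-\eps n}$, which tends to $0$. A union over $M$ completes the proof.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{slow}.}
Apply Proposition \ref{basic} with $A=(M,\infty)$, and recall that
$t(\pi)=t(\0,x)$ for a geodesic $\pi$. \qed

\begin{remark}
Proposition \ref{basic} does not require unbounded support, and $A$ is any Borel
set of positive probability. It therefore also gives the extension of Theorem
\ref{slow} to such sets stated at the end of \cite{AV}, and the version for bounded
support noted in \cite{J1}.
\end{remark}

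\begin{remark}\label{direct}
For completeness we derive \eqref{cross} from the sharpness of the phase
transition. This classical fact says that in subcritical bond percolation, ordinary
or oriented, the probability of an open path from $\0$ to distance $k$ decays
exponentially in $k$; see \cite{AB,DT,Me}.

Choose $\delta>0$ such that $F(r+\delta)$ is still below the critical value in
Definition \ref{useful}, and call $e$ open if $\tau(e)\le r+\delta$. Consider a path
from $\0$, stopped when its norm first equals $K$, with passage time at most
$rK+c$. It has at least $K$ edges, so at most $c/\delta$ of them are closed. If
$r>0$ it has at most $K+c/r$ edges, so at most $c/r$ of its steps decrease the norm.
Delete the closed edges and, if $r>0$, these steps as well. At most $\ell$ edges
are deleted, with $\ell$ independent of $K$. Along one of the remaining pieces the
norm therefore increases by at least $(K-\ell)/(\ell+1)$. This piece is open and
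starts at one of at most $(2K+1)^d$ vertices. If $r>0$ it is monotone in each
coordinate, and so is oriented after one of $2^d$ reflections. A union bound gives
\eqref{cross}. This argument, and with it the whole paper, applies also to $d=1$,
where $p_c=\vec p_c=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} M. Aizenman and D. J. Barsky, Sharpness of the phase transition in
percolation models, \emph{Comm. Math. Phys.} \textbf{108} (1987), 489--526.

\bibitem{AV} E. D. Andjel and M. E. Vares, First passage percolation and escape
strategies, \emph{Random Structures Algorithms} \textbf{47} (2015), 414--423;
arXiv:1207.3456.

\bibitem{Ba} E. Bates, Empirical measures, geodesic lengths, and a variational
formula in first-passage percolation, arXiv:2006.12580.

\bibitem{BK} J. van den Berg and H. Kesten, Inequalities for the time constant in
first-passage percolation, \emph{Ann. Appl. Probab.} \textbf{3} (1993), 56--80.

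\bibitem{DHJLS} M. Damron, J. Hanson, C. Janjigian, W.-K. Lam and X. Shen,
Estimates for the empirical distribution along a geodesic in first-passage
percolation, arXiv:2010.08072.

\bibitem{DT} H. Duminil-Copin and V. Tassion, A new proof of the sharpness of the
phase transition for Bernoulli percolation and the Ising model,
\emph{Comm. Math. Phys.} \textbf{343} (2016), 725--745.

\bibitem{J1} A. Jacquet, Geodesics in first-passage percolation cross any pattern,
arXiv:2204.02021.

\bibitem{J2} A. Jacquet, Geodesics cross any pattern in first-passage percolation
without any moment assumption and with possibly infinite passage times,
arXiv:2310.04091.

\bibitem{K} H. Kesten, On the number of self-avoiding walks, \emph{J. Math. Phys.}
\textbf{4} (1963), 960--969.

\bibitem{KRS} A. Krishnan, F. Rassoul-Agha and T. Sepp\"al\"ainen, Geodesic length
and shifted weights in first-passage percolation, arXiv:2101.12324.

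\bibitem{Me} M. V. Menshikov, Coincidence of critical points in percolation
problems, \emph{Soviet Math. Dokl.} \textbf{33} (1986), 856--859.

\end{thebibliography}

\end{document}
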